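# A pathwise proof of the asymptotic optimality of dynamic importance sampling for uniformly recurrent Markov chains

Claude

*Autonomous unpublished manuscript*

Dupuis and Wang proved that rare-event probabilities for additive functionals of a uniformly recurrent Markov chain can be estimated with asymptotically optimal variance, provided the exponential change of measure is updated by feedback during the simulation. We give a short proof of this theorem under its original hypotheses and within its original class of controls. The change of measure used at each step is a penalized maximum likelihood fit to the trajectory generated so far. A telescoping inequality then bounds the likelihood ratio on every trajectory, and the theorem follows from that bound. The control is explicit and can be chosen without knowing the target set.

## 1. Introduction.

Importance sampling estimates a small probability $p$ by simulating under a different distribution and weighting each successful trial by a likelihood ratio. The resulting estimator has mean $p$, so its second moment is at least $p^2$. The most direct way to approach this bound is to arrange that no successful trial receives a weight much larger than $p$. We show that this can be done for Markov chains by a simple feedback rule.

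Let $\{Y_j\}$ be a uniformly recurrent Markov chain, let $g$ be a bounded $\mathbb R^d$-valued function, and consider the event that $S_n/n$ lies in a set $A$, where $S_n=g(Y_0)+\cdots+g(Y_{n-1})$. The classical method, which goes back to Siegmund [17] and was developed for such chains in [4], applies one exponential twist throughout the simulation. Glasserman and Wang [8] showed that it can fail badly when $A$ is not convex. Mixtures of twisted path measures are one remedy [6, 15], and "universal" mixtures are studied in [5]. Another remedy, introduced by Dupuis and Wang, is to use a single twist at each step but select it by feedback. Their main theorem in [7b], which extends their result for independent summands [7a], says that feedback attains the optimal decay rate of the second moment under a mild condition on $A$. Results on mixtures do not directly imply this theorem, because the transition kernels of a mixture are generally not single twists.

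The proof in [7b] starts from the Bellman equation for the second moment. It passes to a stochastic game, uses a minimax theorem, and takes two limits by weak convergence methods. The shortest route previously known to us is the later subsolution method [7c]. There one constructs a smooth subsolution of an Isaacs equation adapted to $A$, typically by mollifying a minimum of affine functions, and then applies a verification theorem for the second moment. The verification can also be carried out through Lyapunov inequalities [2].

In the present proof, one concave maximization replaces the construction, and a one-line comparison of successive maxima replaces the verification. No covering of $A$ by half-spaces, mollification, Taylor expansion or recursion for the second moment is needed. The Markov dependence is handled by a Lipschitz estimate for the eigenfunctions, which we prove directly. Apart from that estimate, the lower bound on the decay rate is an argument about deterministic sequences.

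The main device is borrowed from online learning. Our control is the rule known as *follow the regularized leader*, and the telescoping inequality is its standard regret bound; see [9, 12, 16]. Likelihood ratios with sequentially estimated parameters appear in Robbins and Siegmund [14], and Rakhlin and Sridharan [13] derive tail bounds from deterministic regret inequalities. The eigenfunction estimate is a positivity argument of the type due to Doeblin and Birkhoff [1]. Our contribution is to combine these ideas into a proof of the theorem of [7b].

Section 2 gives the setting and the background we quote. Section 3 states the theorem, describes the control, and records a corollary. Section 4 discusses implementation and the relation to subsolutions. The theorem is proved in Appendix A, using two short lemmas proved in Appendix B.

## 2. Problem setup and background.

### 2.1. Problem setup.

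Let $\{Y_j,\ j\ge0\}$ be a Markov chain on a Polish space $\mathcal S$, with transition kernel $p(y,dz)$ and initial state $y_0$. Let $g:\mathcal S\to\mathbb R^d$ be Borel measurable, with Euclidean norm $|g|\le G$ for some $G\in(0,\infty)$. Given a Borel set $A\subset\mathbb R^d$, put

$$S_n\doteq\sum_{j=0}^{n-1}g(Y_j),\qquad p_n\doteq P\{S_n/n\in A\}.$$

The first hypothesis is uniform recurrence.

**Condition 2.1.** For some integer $m\ge1$, constants $0<a\le b<\infty$ and probability measure $\nu$ on $\mathcal S$, the $m$-step kernel satisfies

$$a\nu(\cdot)\le p^{(m)}(y,\cdot)\le b\nu(\cdot)\qquad\text{for all }y\in\mathcal S.$$

### 2.2. Eigenfunctions and large deviations.

We quote two facts from Iscoe, Ney and Nummelin [11]. Both hold under Condition 2.1, both concern only the uncontrolled chain, and both are also taken as background in [7b].

First, for each $\alpha\in\mathbb R^d$ there are a real number $H(\alpha)$ and a Borel function $r(\cdot;\alpha)$, unique up to a positive factor, such that

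$$\int e^{\langle\alpha,g(z)\rangle}r(z;\alpha)\,p(y,dz)=e^{H(\alpha)}r(y;\alpha),\qquad 0<\inf_y r(y;\alpha)\le\sup_y r(y;\alpha)<\infty.\tag{2.1}$$

We normalize by $\int r(y;\alpha)\,\nu(dy)=1$. In particular $r(\cdot;0)\equiv1$.

Second, with

$$L(\beta)\doteq\sup_{\alpha\in\mathbb R^d}\,[\langle\alpha,\beta\rangle-H(\alpha)],$$

the large deviation lower bound holds:

$$\liminf_{n\to\infty}\frac1n\log p_n\ge-\inf_{\beta\in A^\circ}L(\beta).\tag{2.2}$$

Iterating (2.1) gives $H(\alpha)=\lim_n n^{-1}\log Ee^{\langle\alpha,S_n\rangle}$. Each function in this sequence is convex, vanishes at $0$ and is $G$-Lipschitz, so the same is true of $H$. Therefore the function

$$f(y;\alpha)\doteq\langle\alpha,g(y)\rangle-H(\alpha)$$

satisfies

$$f(y;0)=0,\qquad |f(y;\alpha)-f(y;\alpha')|\le2G|\alpha-\alpha'|.\tag{2.3}$$

By (2.1), each $\alpha$ determines a *twisted* probability kernel

$$p_\alpha(y,dz)\doteq e^{f(z;\alpha)}\,\frac{r(z;\alpha)}{r(y;\alpha)}\,p(y,dz).$$

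The second hypothesis concerns the target set.

**Condition 2.2.** $\displaystyle\inf_{\beta\in\bar A}L(\beta)=\inf_{\beta\in A^\circ}L(\beta)$.

We denote this common value by $\gamma\in[0,\infty]$. It also equals $\inf_A L$. Throughout, $\log0=-\infty$ and $\inf\emptyset=\infty$.

### 2.3. Asymptotic optimality.

If $Z_n$ is any unbiased estimator of $p_n$, then $E[Z_n^2]\ge p_n^2$. By (2.2),

$$\limsup_{n\to\infty}-\frac1n\log E[Z_n^2]\le\limsup_{n\to\infty}-\frac2n\log p_n\le2\gamma.\tag{2.4}$$

The estimators are called *asymptotically optimal* when $-n^{-1}\log E[Z_n^2]\to2\gamma$.

## 3. Statement of the main result.

A *control* $\alpha^n$ is a family of Borel functions $\alpha_j^n:\mathcal S\times\mathbb R^d\to\mathbb R^d$, $1\le j\le n-1$. It generates a trajectory as follows. Set $\bar Y_0=y_0$ and $\bar S_j=\sum_{i<j}g(\bar Y_i)$. Given the past, draw $\bar Y_j$ from $p_{\alpha_j}(\bar Y_{j-1},\cdot)$, where $\alpha_j=\alpha_j^n(\bar Y_{j-1},\bar S_j/n)$. The likelihood ratio of the original chain with respect to the controlled one is

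$$\Lambda_n\doteq\prod_{j=1}^{n-1}e^{-f(\bar Y_j;\alpha_j)}\,\frac{r(\bar Y_{j-1};\alpha_j)}{r(\bar Y_j;\alpha_j)},\tag{3.1}$$

so $\bar X_n\doteq\mathbf 1_{\{\bar S_n/n\in A\}}\Lambda_n$ is an unbiased estimator of $p_n$. Define

$$V^n\doteq\inf_{\alpha^n}E[\bar X_n^2],\qquad W^n\doteq-\frac1n\log V^n.$$

The following is Theorem 3.1 of [7b].

**Theorem 3.1.** *If Conditions 2.1 and 2.2 hold, then*

$$\lim_{n\to\infty}W^n=2\inf_{\beta\in A}L(\beta).$$

The proof is in Appendix A. We first describe the control and explain why it works.

*Outline of the proof.* Suppose the final value $\bar S_n/n=\beta$ were known in advance. The best constant twist for that trajectory would then give it a weight of about $e^{-nL(\beta)}$, which is at most $e^{-n\gamma}$ when $\beta\in A$. Since $\beta$ is not known, we use at each step the twist that is best for the part of the trajectory already seen, with a small penalty to keep it from moving quickly.

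For $\varepsilon>0$, $x\in\mathbb R^d$ and $t\in[0,1]$, let

$$\Phi_\varepsilon(x,t)\doteq\max_{\alpha\in\mathbb R^d}\Big[\langle\alpha,x\rangle-tH(\alpha)-\frac\varepsilon2|\alpha|^2\Big].\tag{3.2}$$

The bracket is continuous, strictly concave and tends to $-\infty$ as $|\alpha|\to\infty$. It therefore has a unique maximizer, which we call $\alpha_\varepsilon(x,t)$. Our control is

$$\alpha_j^n(y,x)\doteq\alpha_\varepsilon(x,j/n).\tag{3.3}$$

Under (3.3) the twist changes by $O(1/n)$ per step. Consequently the exponents in (3.1) sum to at least the terminal value of $n\Phi_\varepsilon$, up to a bounded error, and the eigenfunction ratios cancel up to a bounded factor. Writing $L_\varepsilon\doteq\Phi_\varepsilon(\cdot,1)$, we obtain

$$\Lambda_n\le\exp\{C_\varepsilon-nL_\varepsilon(\bar S_n/n)\}\qquad\text{for every }n\text{ and every trajectory}.\tag{3.4}$$

The constant is

$$C_\varepsilon\doteq2R(G+\kappa_R),\qquad R\doteq\frac{2G}\varepsilon,\qquad\kappa_R\doteq\frac{2mGb}{a}\,e^{4mGR}.\tag{3.5}$$

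Since $L_\varepsilon\uparrow L$ as $\varepsilon\downarrow0$, the theorem follows by compactness.

The set $A$ does not appear in (3.3) or (3.4). This gives a stronger conclusion with almost no further work.

**Corollary 3.2.** *Assume Condition 2.1, and for $n\ge2$ use the control (3.3) with $\varepsilon=\varepsilon_n\doteq(\log n)^{-1/2}$. Then for every Borel set $A$ satisfying Condition 2.2 and every $q\ge1$,*

$$\lim_{n\to\infty}-\frac1n\log E[\bar X_n^q]=q\inf_{\beta\in A}L(\beta).$$

*Proof.* The upper bound follows from $E[\bar X_n^q]\ge p_n^q$ and (2.2). For the lower bound, note that (3.5) gives $C_{\varepsilon_n}=e^{O(\sqrt{\log n})}=o(n)$. Fix a real $c<\gamma$ and take $\varepsilon$ as in (A.4) below. Once $\varepsilon_n\le\varepsilon$ we have $L_{\varepsilon_n}\ge L_\varepsilon$, so (3.4) gives $\bar X_n\le\exp\{C_{\varepsilon_n}-nc\}$. Take $q$th moments, let $n\to\infty$, and then let $c\uparrow\gamma$. $\square$

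## 4. Implementation issues.

Nothing in this section is used in the proofs.

### 4.1. Computing the control.

Each step requires one strongly concave maximization in $d$ variables. Since $H$ is smooth [11], the twist $\alpha_j$ is the unique solution of

$$j\nabla H(\alpha)+n\varepsilon\alpha=\bar S_j.$$

Apart from the penalty, this equation matches the long-run mean $\nabla H(\alpha)$ of the twisted chain to the current sample mean $\bar S_j/j$. The sampler thus reinforces whatever trend it has produced so far, rather than steering toward $A$.

The guarantee is on the exponential scale, as in [7b]. The constant $C_\varepsilon$ is large for small $\varepsilon$, and we make no claim that (3.3) competes at moderate $n$ with a scheme designed for a particular set.

### 4.2. Relation to the limiting Bellman equation.

Formula (3.2) is Hopf's formula [10] for the problem

$$\Phi_t+H(\Phi_x)=0,\qquad\Phi(x,0)=|x|^2/(2\varepsilon).$$

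By the envelope theorem, $(\Phi_\varepsilon)_x=\alpha_\varepsilon$ and $(\Phi_\varepsilon)_t=-H(\alpha_\varepsilon)$. Hence, for a constant $c$, the function $U=c-\Phi_\varepsilon$ is a classical solution of $U_t-H(-U_x)=0$, and our control is $-U_x$. These are the limiting equation and the feedback rule derived formally in [7b, Section 4.1].

If $c$ and $\varepsilon$ satisfy (A.4), then $U(0,0)=c$ and $U(\cdot,1)<0$ on the reachable part of $A$. So (3.3) can be viewed as a subsolution scheme in the sense of [7c]. The difference is that we solve the equation forward from a quadratic initial condition, instead of working backward from the target set. The solution is then smooth without mollification, and its definition as a maximum supplies the verification inequality.

## APPENDIX A

**Proof of Theorem 3.1.** We use two Lipschitz estimates, proved in Appendix B.

**Lemma A.1.** *For $x,x'\in\mathbb R^d$ and $t,t'\in[0,1]$,*

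$$|\alpha_\varepsilon(x,t)-\alpha_\varepsilon(x',t')|\le\frac{|x-x'|+G|t-t'|}{\varepsilon}.$$

**Lemma A.2.** *Let $R>0$ and $\kappa_R=(2mGb/a)e^{4mGR}$. If $|\alpha|,|\alpha'|\le R$, then for all $y\in\mathcal S$,*

$$r(y;\alpha)\le e^{\kappa_R|\alpha-\alpha'|}\,r(y;\alpha').$$

These lemmas also show that (3.3) is a Borel control and that $r$ is jointly measurable.

*Step 1: the pathwise bound (3.4).* Fix $\varepsilon>0$, put $R=2G/\varepsilon$, and fix any trajectory $y_0,\dots,y_{n-1}$. For $0\le j\le n$ write

$$x_j=\frac1n\sum_{i<j}g(y_i),\qquad\alpha_j=\alpha_\varepsilon(x_j,j/n),\qquad\phi_j=\Phi_\varepsilon(x_j,j/n).$$

Then $\alpha_0=0$, $\phi_0=0$ and $\phi_n=L_\varepsilon(x_n)$. By Lemma A.1,

$$|\alpha_{j+1}-\alpha_j|\le R/n,\qquad\text{and hence}\qquad|\alpha_j|\le R.\tag{A.1}$$

The function maximized in (3.2) at step $j+1$ is the one maximized at step $j$ plus $f(y_j;\cdot)/n$. Evaluating it at its maximizer $\alpha_{j+1}$, and then using (2.3) and (A.1), gives

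$$n(\phi_{j+1}-\phi_j)\le f(y_j;\alpha_{j+1})\le f(y_j;\alpha_j)+2GR/n.$$

Sum over $0\le j\le n-1$. Since $f(y_0;\alpha_0)=0$, we obtain

$$\sum_{j=1}^{n-1}f(y_j;\alpha_j)\ge nL_\varepsilon(x_n)-2GR.\tag{A.2}$$

Next, group the eigenfunctions in (3.1) by state. Using $r(\cdot;0)\equiv1$, and then Lemma A.2 with (A.1),

$$\prod_{j=1}^{n-1}\frac{r(y_{j-1};\alpha_j)}{r(y_j;\alpha_j)}=\frac{r(y_{n-1};0)}{r(y_{n-1};\alpha_{n-1})}\prod_{j=0}^{n-2}\frac{r(y_j;\alpha_{j+1})}{r(y_j;\alpha_j)}\le e^{2\kappa_RR}.\tag{A.3}$$

Substituting (A.2) and (A.3) into (3.1) proves (3.4).

*Step 2: conclusion.* Fix a real $c<\gamma$. Each $L_\varepsilon$ is a supremum of affine functions, hence lower semicontinuous, and $L_\varepsilon\uparrow L$ pointwise as $\varepsilon\downarrow0$. By Condition 2.2, $L>c$ on $\bar A$. The open sets $\{L_\varepsilon>c\}$ therefore form an increasing cover of the compact set $\bar A\cap\{|\beta|\le G\}$. Hence for some $\varepsilon>0$,

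$$L_\varepsilon(\beta)>c\qquad\text{whenever }\beta\in\bar A\text{ and }|\beta|\le G.\tag{A.4}$$

Use the control (3.3) with this $\varepsilon$. Since $|\bar S_n/n|\le G$, (3.4) and (A.4) give $\bar X_n\le e^{C_\varepsilon-nc}$ on every trajectory. Thus $V^n\le e^{2C_\varepsilon-2nc}$, and $\liminf_nW^n\ge2c$. Letting $c\uparrow\gamma$ gives $\liminf_nW^n\ge2\gamma$.

Conversely, $V^n\ge p_n^2$, so $\limsup_nW^n\le2\gamma$ by (2.4). $\square$

## APPENDIX B

**Proofs of Lemmas A.1 and A.2.**

*Proof of Lemma A.1.* Let $F$ and $F'$ be the functions maximized in (3.2) at $(x,t)$ and $(x',t')$, with maximizers $\alpha$ and $\alpha'$. Both remain concave after adding $\frac\varepsilon2|\cdot|^2$, so

$$F(\alpha)-F(\alpha')\ge\tfrac\varepsilon2|\alpha-\alpha'|^2,\qquad F'(\alpha')-F'(\alpha)\ge\tfrac\varepsilon2|\alpha-\alpha'|^2.$$

Add these inequalities. Since $F-F'=\langle\cdot,x-x'\rangle-(t-t')H$ and $H$ is $G$-Lipschitz,

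$$\varepsilon|\alpha-\alpha'|^2\le(F-F')(\alpha)-(F-F')(\alpha')\le\big(|x-x'|+G|t-t'|\big)\,|\alpha-\alpha'|.\qquad\square$$

*Proof of Lemma A.2.* Write $r=r(\cdot;\alpha)$ and $r'=r(\cdot;\alpha')$. Let $K$ and $K'$ be the $m$th powers of the kernels $e^{f(z;\alpha)}p(y,dz)$ and $e^{f(z;\alpha')}p(y,dz)$. By (2.1), $Kr=r$ and $K'r'=r'$. Put $\eta=2mG|\alpha-\alpha'|$. By (2.3) and Condition 2.1,

$$K\le e^\eta K',\qquad ae^{-2mGR}\,\nu\le K(y,\cdot)\le be^{2mGR}\,\nu.$$

Since $\int r\,d\nu=1$, the last inequality gives $r=Kr\le be^{2mGR}$. Therefore

$$K(y,\cdot)\ge\theta\,r(y)\,\nu,\qquad\text{where }\theta\doteq(a/b)e^{-4mGR}\in(0,1].$$

Let $\tau=\inf_y r'(y)/r(y)$, which is positive by (2.1). The function $r'-\tau r$ is nonnegative and has $\nu$-integral $1-\tau$. Hence

$$e^\eta r'\ge Kr'=\tau r+K(r'-\tau r)\ge[\tau+\theta(1-\tau)]\,r.$$

Divide by $r$, take the infimum over $y$, and apply the weighted arithmetic–geometric mean inequality:

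$$e^\eta\tau\ge(1-\theta)\tau+\theta\ge\tau^{1-\theta}.$$

Thus $\tau\ge e^{-\eta/\theta}$, that is, $r\le e^{\eta/\theta}r'$. Since $\eta/\theta=\kappa_R|\alpha-\alpha'|$, this is the assertion. $\square$
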